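\documentclass[12pt]{article}
\usepackage{latexsym,amsmath}

\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\bigskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Moving points and the inverse Ackermann function: polygonal Voronoi diagrams, width and convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chew proved that the $L_1$ Voronoi diagram of $n$ points moving in the plane with constant velocities
changes $O(n^2\alpha(n))$ times, where $\alpha$ is the inverse Ackermann function. The known lower bound was
$\Omega(n^2)$. We show that the true order is $n^2\alpha(n)$. This holds for the distance defined by any
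fixed convex polygon, and even if all points have the same speed. We also raise the $\Omega(n^2)$ bound of
Agarwal, Guibas, Hershberger and Veach for the number of changes of the width of a moving planar set to
$\Omega(n^2\alpha(n))$, and we prove the same bound for convex hulls in $\R^3$, again at unit speed. The main
tool is a realization of long Davenport--Schinzel sequences that needs only three parameters per symbol and
tolerates multiplicative errors.
\end{abstract}

\section{Introduction and motivation}

Suppose that $n$ points travel in the plane, each with its own constant velocity. At a given moment, join
three of them into a triangle if they lie on the boundary of an axis-parallel square containing no other
point. These triangles form the Delaunay triangulation dual to the $L_\infty$ Voronoi diagram; a rotation by
$45^\circ$ gives the $L_1$ version. As time runs, triangles disappear and new ones replace them. What is the
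largest possible number $g(n)$ of disappearances?

Quadratically many are easy to arrange: half of the points stand in a row, and the others pass along the row
one after another. Chew \cite{chew} showed that not much more can happen:
\begin{equation}\label{chewbound}
n^2\ll g(n)\ll n^2\alpha(n).
\end{equation}
Here $f\ll h$ means $f=O(h)$. To define $\alpha$, put $A_1(x)=2x$, let $A_{k+1}(x)$ be the result of applying
$A_k$ to the number $1$ exactly $x$ times, and set $\alpha(n)=\min\{k:\ A_k(k)\ge n\}$. As far as we know, the
gap in (\ref{chewbound}) has remained open. We close it by proving that $g(n)\gg n^2\alpha(n)$.

The function $\alpha$ enters through Davenport--Schinzel sequences, for which our general reference is Sharir
and Agarwal \cite{sa}. Hart and Sharir \cite{hs} proved that the longest sequences over $n$ symbols with no
immediate repetition and no subsequence $ababa$ have length of order $n\alpha(n)$. It follows that
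\begin{equation}\label{segments}
\mbox{the lower envelope of $n$ segments has $\ll n\alpha(n)$ pieces.}
\end{equation}
Wiernik and Sharir \cite{ws} showed that (\ref{segments}) is tight, and Shor simplified their construction
(see \cite[Chapter 7]{mat}).

Let us indicate how segments can be turned into moving points. Draw them in the plane with time as the
horizontal coordinate. Replace each segment by a point whose abscissa lies in $(0,1)$ exactly during the time
interval of the segment, and whose ordinate is a tiny multiple of the height of the segment. A square that
grows from the corner $(0,-1)$ first hits the point representing the currently lowest segment. A tiny
staircase of $n$ stationary points near that corner supplies about $n$ such squares at once, so every
breakpoint of the envelope destroys about $n$ triangles.

This translation spends four parameters on each segment, and a point moving at unit speed has only three. In
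the problems on width and on convex hulls further obstacles appear. The width is a single number, so we cannot
show one envelope to $n$ observers at once; we shall replay it $n$ times instead. For the convex hull the
competing functions are polynomials and have no endpoints at all.

The combinatorics of moving points goes back to Atallah \cite{atallah}. Its best known question concerns the
Euclidean Delaunay triangulation at unit speed, for which Rubin \cite{rubin} proved the bound
$O(n^{2+\eps})$; that case is not treated here. Agarwal, Kaplan, Rubin and Sharir \cite{akrs} extended Chew's
upper bound to all convex polygons and all algebraic motions of bounded degree, in terms of
Davenport--Schinzel sequences of some fixed order. Agarwal, Guibas, Hershberger and Veach \cite{aghv} proved
that under linear motion the planar convex hull changes $\Theta(n^2)$ times in the worst case, and that for
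the width the maximum lies between $\Omega(n^2)$ and $O(n^{2+\eps})$. The earlier lower bound closest to ours
is that of Chew, Kedem, Sharir, Tagansky and Welzl \cite{ckstw}. They used the segments of \cite{ws} to obtain
polyhedral Voronoi diagrams of $n$ lines in $\R^3$ with complexity $\Omega(n^2\alpha(n))$.

The article is arranged as follows. Theorem~\ref{upper} gives the upper bound $n^2\alpha(n)$ for every convex
polygon. Lemmas~\ref{recursion} and \ref{long} contain the three-parameter construction.
Theorem~\ref{polygon} proves the matching lower bound for every polygon at unit speed. Theorem~\ref{width}
treats the width and Theorem~\ref{hull} the convex hull in $\R^3$. For these two we prove only lower bounds.
The last section lists some questions that remain.

\section{Definitions and the upper bound}

Fix a convex polygon $Q$. A {\em homothet\/} is a set $z+\rho Q$ with $\rho>0$. For a vertex $v$ of $Q$, let
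$C_v$ be the cone spanned by $Q-v$. Let $P$ be a finite set of points moving with constant velocities. A
moment is {\em regular\/} if no two points lie on a line parallel to an edge of $Q$, no four lie on the
boundary of a homothet, and no three lie on the boundary of a homothet with one of them at its vertex. We call
$P$ {\em generic\/} if all but finitely many moments are regular, no two points ever meet, and no three ever
lie on a line parallel to an edge of $Q$. An arbitrarily small change of the initial positions makes $P$
generic.

\begin{definition}
A {\em Delaunay triangle\/} at a regular moment is a counterclockwise triple of points of $P$ on the boundary
of a homothet that contains no other point of $P$. {\em Delaunay edges\/} are defined in the same way for
pairs. For generic $P$, let $D_Q(P)$ be the number of triangles that are present just before an irregular
moment and absent just after it, summed over all irregular moments.
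\end{definition}

An edge flip destroys two triangles, so up to a constant factor $D_Q(P)$ is the usual number of topological
changes of the Voronoi diagram. For polygons, several flips may be forced to occur at the same moment. They
are counted separately, as in \cite{akrs}.

We use the following standard facts, see \cite{akrs}. Suppose that $pq$ is not parallel to an edge of $Q$.
The homothets having $p$ and $q$ on their boundaries form a continuous one-parameter family, which at both
ends tends to translates of cones $C_v$. On each side of the line $pq$, any two of them are nested. Hence
there is at most one Delaunay triangle on each side of $pq$. At a regular moment the Delaunay edges do not
cross.

The proof of the next theorem follows Chew \cite{chew} and Agarwal et al.\ \cite{akrs}. We include it to check
that for linear motion the factor is $\alpha(n)$ for every polygon.

\begin{theorem}\label{upper}
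For every fixed convex polygon $Q$ and every generic set $P$ of $n$ points with constant velocities,
$D_Q(P)\ll n^2\alpha(n)$.
\end{theorem}
\pf
Let $Q$ have $k$ vertices, and fix a bounded time interval whose interior contains all irregular moments. Add
$k$ very distant stationary points in generic directions, one direction inside each $C_v$. Choose one regular
moment in each regular subinterval. The triangles at these moments survive the addition, so the count does not
decrease. Call an edge {\em outer\/} if its family of empty homothets is unbounded. Its endpoints then lie on
the boundary of an empty translate of some $C_v$. Such a translate cannot have an original point $p$ on its
boundary, because $p+C_v$ contains a distant point. Thus the outer edges join distant points, and they do not
change with time.

For a point $p$ and a vertex $v$, let $N_v(p)$ be the first point hit by $p+\rho(Q-v)$ as $\rho$ grows. The
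value of $\rho$ at which $q$ is hit is, as a function of time, defined on an interval and piecewise linear
with at most $k$ pieces. By (\ref{segments}), $N_v(p)$ changes $\ll n\alpha(n)$ times. Let $\Gamma$ be the
plane graph formed by all edges $pN_v(p)$ and the outer edges. It undergoes $\ll n^2\alpha(n)$ insertions and
deletions of edges.

Label the vertices of a Delaunay triangle by the edges of $Q$ on which they lie. The three labels are distinct
and come in the cyclic order of the triangle. Suppose that its side $pq$ is not in $\Gamma$. Along the family
of empty homothets through $p$ and $q$, neither point reaches a vertex. So the triangle on the other side of
$pq$ gives $p$ and $q$ the same labels, and its third label lies in the open arc between them that does not
contain the third label of the first triangle. Continuing across further edges outside $\Gamma$, we use a new
label at each step. Therefore each face of $\Gamma$ that contains a triangle consists of at most $k-2$
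triangles and has at most $k$ vertices.

No point ever crosses an edge of $\Gamma$, since this would put three points on one edge of a homothet. So a
face persists until one of its edges is deleted or a new edge is inserted in it, and $\ll n^2\alpha(n)$ faces
are created in total. While a face with vertex set $V$ persists, its triangles are exactly those Delaunay
triangles of $V$ that lie in it. As $|V|\le k$ and every degeneracy of $V$ is given by one of boundedly many
linear equations in time, these triangles change a bounded number of times.
\eop

\section{Envelopes with three parameters per symbol}

Call two positive numbers $K$-{\em apart\/} if one is at least $K$ times the other.

\begin{definition}
A {\em system\/} consists of three finite sets: a set of positive {\em fan times\/}, a set of {\em symbols\/},
and a set of {\em tests\/}. A symbol $b$ has a {\em birth\/} $x_b$, which is a fan time, a {\em height\/}
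$y_b\in\R$, and a {\em death\/} $d_b>x_b$. It is {\em alive\/} at $t$ if $x_b<t<d_b$. A test is a pair $(t,a)$
of a time $t>0$ and a symbol $a$, its {\em winner\/}; different tests have different times. For $K\ge3$ we
speak of a $K$-{\em system\/} if the following holds.
\begin{enumerate}
\item Any two fan times are $K$-apart. Among fan times, test times and deaths, any two numbers of different
kinds are $K$-apart.
\item For every test $(t,a)$, the symbol $a$ is alive at $t$, and every other symbol $b$ alive at $t$
satisfies
\begin{equation}\label{win}
y_b-y_a>\frac{Kx_b-x_a/K}{t}+\frac{t}{d_a}.
\end{equation}
\end{enumerate}
\end{definition}

In particular, the winner minimizes $y_b-x_b/t$ among the living symbols, with room to spare. A $K$-system is
also a $K_0$-system for $3\le K_0\le K$. Multiplying all fan times, test times and deaths by one positive
number preserves both conditions. The symbols born at one fan time form its {\em fan\/}. Two tests consecutive
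in time form a {\em repetition\/} if they have the same winner, and a {\em switch\/} otherwise.

Define $N(0,j)=1$ for $j\ge1$, $N(i,0)=2$ for $i\ge1$, and, for $i,j\ge1$,
$$
N(i,j)=N(i,j-1)\cdot N\bigl(i-1,N(i,j-1)\bigr).
$$
Then $N(i,j)\ge2$ for $i\ge1$, and $N(i,j)\ge2^{j+1}$ for $i\ge2$. The double induction below is that of Hart
and Sharir \cite{hs}, and the use of fans comes from its geometric versions \cite{ws,mat}. The additional
requirements are that the term $-x_b/t$ is dictated by the birth and that $K$ can be prescribed.

\begin{lemma}\label{recursion}
Let $i,j\ge0$ with $i+j\ge1$, let $c_1<\dots<c_j$ be real numbers, and let $K\ge3$. There is a $K$-system with
$N(i,j)$ fan times and the following properties.
\begin{enumerate}
\item Each fan has $j$ symbols, of ranks $1,\dots,j$, and the height of the symbol of rank $m$ is within $1/K$
of $c_m$.
\item Each symbol wins exactly $i$ tests.
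\item If $i\ge1$, there are at most $(i-1)(1-2^{-j})N(i,j)$ repetitions.
\end{enumerate}
\end{lemma}
\pf
For $i=0$ take one fan at time $1$, with heights $c_1,\dots,c_j$ and all deaths equal to $K$. For $j=0$ take
the fan times $1$ and $K$ and no symbols. Now let $i,j\ge1$ and write $N=N(i,j-1)$. We use induction on $i$
and, for fixed $i$, on $j$.

Choose $K_1\ge8K^2$ so large that $c_j-c_{j-1}>(K+2)/K_1$ if $j\ge2$. Let $X$ be a $K_1$-system for $(i,j-1)$
and the heights $c_1,\dots,c_{j-1}$. Scale it so that its fan times are $1=\xi_1<\dots<\xi_N$, and let $W$ be
an upper bound on its fan times and test times. Choose $D\ge K_1W$ so large that the finitely many strict
inequalities (\ref{win}) of $X$ remain true when every death $d$ is replaced by $\min(d,D)$, and make this
replacement. Then $X$ is still a $K_1$-system. Next choose $\lambda\in(0,1)$ so small that
$\lambda(W^2+1)\le1/K$ and the numbers
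$$
\theta_m=\frac{1}{8K\lambda\xi_m}\qquad(1\le m\le N)
$$
are all at least $KD$. Note that $\theta_1>\dots>\theta_N$. Finally put $K'=K_1W\theta_1/\lambda$, and let $S$
be a $K'$-system for $(i-1,N)$ and the heights $\xi_1^2<\dots<\xi_N^2$.

The new system is built as follows. For each fan time $z$ of $S$ take a copy of $X$ with all times multiplied
by $z$. The new fan times are the numbers $z\xi_m$. The symbol $b$ of rank $m$ in the fan of $S$ at $z$ gets
the new data
$$
x'_b=z\xi_m,\qquad y'_b=c_j+\lambda y_b,\qquad d'_b=d_b/\lambda,
$$
and joins the fan at $z\xi_m$ with rank $j$. We keep all tests of $S$ and of the copies of $X$, and we add the
test $(z\theta_m,b)$ for each such $b$. The number of fans is $N(i,j)$. Properties 1 and 2 hold, because
$0<y_b\le W^2+1$ for the symbols of $S$.

The copy of $X$ and the added tests belonging to $z$ lie in the {\em window\/} $[z,z\theta_1]$. By the choice
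of $K'$, the windows, the test times of $S$ and the numbers $d'_b$ are $K$-apart as required. Windows, test
times and deaths come in the same order as the fan times, test times and deaths of $S$. Inside a window, the
added tests come at least $K$ times later than everything in the copy of $X$. This proves the first condition
of a $K$-system and shows that every winner is alive at its test. It remains to verify (\ref{win}) for three
kinds of tests.

{\em A test $(t,a)$ of $S$.} The living symbols are the same as in $S$. Multiply the inequality (\ref{win}) of
$S$ by $\lambda$. Since $\lambda K'x_b\ge KWx_b\ge Kx'_b$, $\lambda x_a/K'\le x'_a/K$ and
$\lambda t/d_a=t/d'_a$, the new inequality follows.

{\em A test $(t,a)$ of the copy at $z$.} For a symbol of the same copy, (\ref{win}) is inherited from $X$. Any
other living symbol $b$ comes from $S$ and has $x'_b\le t/K_1$. The right side of (\ref{win}) is then at most
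$(K+1)/K_1$. The left side is at least $c_j-c_{j-1}-1/K_1$, which is larger.

{\em An added test $(z\theta_m,a)$.} All living symbols come from $S$. After division by $\lambda$, the
required inequality reads
$$
y_b-y_a>8K^2\xi_m\frac{x'_b}{z}-8\xi_m^2+\frac{z\theta_m}{d_a},
$$
and the last term is at most $\theta_1/K'\le1$. Suppose first that $b$ has a rank $l>m$ in the fan of $a$.
Then $x'_b/z=\xi_l\ge8K^2\xi_m$, so the right side is at most $\xi_l^2-8\xi_m^2+1$, while the left side is at
least $\xi_l^2-\xi_m^2-1$. Otherwise $b$ has a smaller rank or belongs to an earlier fan, and
$x'_b/z\le\xi_m/K_1$. Now the right side is at most $-7\xi_m^2+1$ and the left side is at least $-\xi_m^2-1$.
In both cases we are done, since $\xi_m\ge1$.

We turn to property 3. For $i=1$ no symbol wins twice. Let $i\ge2$, and let $r_S,r_X,r$ be the numbers of
repetitions in $S$, in $X$ and in the new system. The new sequence of winners arises from that of $S$ by
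inserting one block for each of the $N_S=N(i-1,N)$ fans of $S$. A block is the sequence of $X$ followed by $N$
distinct symbols of $S$. Its first term has not won before. Hence $r\le r_S+N_S(r_X+1)$. Using
$r_S\le(i-2)N_S$ and $N\ge2^j$ we get
$$
\frac{r}{NN_S}\le\frac{r_X}{N}+\frac{i-1}{N}\le(i-1)(1-2^{1-j})+(i-1)2^{-j}=(i-1)(1-2^{-j}).
$$
\eop

\begin{lemma}\label{long}
If $\alpha(n)\ge7$, there is a $3$-system with $n$ symbols, with all heights in $[0,1]$, and with at least
$n(\alpha(n)-4)/8$ switches.
\end{lemma}
\pf
For $k\ge2$ we have $A_k(x+1)\ge2A_k(x)$. So for $y\ge5$,
$$
A_{k+1}(y)=A_k(A_{k+1}(y-1))\ge A_k(2y)\ge yA_k(y).
$$
We claim that $N(i,j)+3\le A_{2i+2}(j+3)$. This is clear if $i=0$ or $j=0$. Otherwise put $x=N(i,j-1)\ge2$. By
induction,
$$
N(i,j)+3\le(x+3)A_{2i}(x+3)\le A_{2i+1}(x+3)\le A_{2i+1}(A_{2i+2}(j+2)),
$$
and the last number is $A_{2i+2}(j+3)$.

Let $i=\lfloor(\alpha(n)-3)/2\rfloor\ge2$ and $N=N(i,2)$. Then
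$2N\le A_{2i+2}(6)\le A_{2i+2}(2i+2)<n$. Lemma~\ref{recursion} with $j=2$, $K=3$, $c_1=1/3$ and $c_2=2/3$
gives a system with $2N$ symbols and at least $2iN-1-(i-1)N\ge iN$ switches. Take
$\lfloor n/2N\rfloor\ge n/4N$ copies of it in widely separated ranges of time. In yet another range add
symbols without tests, so that there are exactly $n$ symbols. The number of switches is at least
$in/4\ge n(\alpha(n)-4)/8$.
\eop

\section{Polygons, strips and hulls}

Throughout this section we fix the system of Lemma~\ref{long}. All geometric conditions that we verify are
strict and concern finitely many moments, so they survive small perturbations. Adding one vector to all
velocities changes none of the structures considered, and neither does a change of the unit of time. Thus to
obtain unit speeds it suffices to obtain equal speeds.

\begin{theorem}\label{polygon}
For every convex polygon $Q$ there are generic sets $P$ of $n$ points moving at unit speed with
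$D_Q(P)\gg n^2\alpha(n)$. Hence the maximum of $D_Q(P)$ has order $n^2\alpha(n)$, both for arbitrary constant
velocities and for unit speeds. In particular, the upper bound in (\ref{chewbound}) is tight.
\end{theorem}
\pf
Choose affine coordinates $X,Y$ in which $e=[0,1]\times\{0\}$ is an edge of $Q$ and $Q$ lies in $Y\le0$. Let
$v$ be a vertex not on $e$. Take vectors $u$ and $w$ pointing from $v$ along its two edges, with lengths such
that $w-u$ is parallel to no edge of $Q$. For a small $\sigma>0$ and $0\le l\le n$ put
$$
v_l=v+\sigma l(w-u),\qquad p_l=v_l+\sigma u .
$$
The points $p_l$ are stationary. We have $p_{l+1}=v_l+\sigma w$, so $p_l$ and $p_{l+1}$ lie on the two sides
of the cone $v_l+C_v$. All other $p_m$ lie outside this cone. For each symbol $b$ we add the moving point
$$
r_b(s)=\bigl(x_b(s-1/d_b),\ \sigma(y_b-x_bs)\bigr).
$$

Let $(t,a)$ be a test, and consider the moment $s=1/t$. If $b$ is alive at $t$, the abscissa of $r_b$ lies in
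$(0,1/3]$. If $d_b<t$, it is negative. If $x_b>t$, it is at least $3-1/3$. Among the living symbols, $r_a$ has
strictly the least ordinate, by (\ref{win}).

For $0\le l<n$ let $Q_l=v_l+\rho(Q-v)$, where $\rho$ is chosen so that the line of the edge corresponding to
$e$ passes through $r_a$. As $\sigma\to0$, the polygon $Q_l$ tends to $Q$. So for small $\sigma$ the points
$p_l,p_{l+1},r_a$ lie in the relative interiors of three edges of $Q_l$. The points of the other living
symbols lie above $Q_l$. The points of the remaining symbols tend to points of the line $Y=0$ outside $e$, so
they also miss $Q_l$. Thus $p_l,p_{l+1},r_a$ form a Delaunay triangle. It lies on the same side of
$p_lp_{l+1}$ for all tests, and it is the only triangle on that side. Consequently every switch destroys at
least $n$ triangles, and our $2n+1$ points give $\gg n^2\alpha(n)$ disappearances.

All velocities are multiples of $(1,-\sigma)$. In Euclidean coordinates write them as $\kappa_pf$ with a unit
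vector $f$, and let $f'$ be a unit vector orthogonal to $f$. Replace $\kappa_pf$ by
$\kappa_pf+(M^2-\kappa_p^2)^{1/2}f'$. All speeds are now equal to $M$. Seen from a frame moving with velocity
$Mf'$, the new motion tends to the old one as $M\to\infty$. We fix a large $M$ and perturb the initial
positions to make the set generic. The upper bound is Theorem~\ref{upper}.
\eop

The {\em width\/} of a planar set is the least width of a strip containing it. We say that it {\em changes at
least $M$ times\/} if there are moments $t_0<\dots<t_M$ such that, for each $l$, the set of points on the
boundary of a thinnest strip at $t_{l-1}$ differs from every such set at $t_l$. As in the quadratic
constructions of \cite{aghv}, we let one nearly circular chain slide along another. The new ingredient is that
the stationary chain stores a whole family of segments, whose envelope is read once at every step of the
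moving chain.

\begin{theorem}\label{width}
There are sets of $n$ points moving in the plane at unit speed whose width changes $\gg n^2\alpha(n)$ times.
\end{theorem}
\pf
Number the symbols $1,\dots,n$, and associate with the symbol $c$ the function $y_c-x_cs$ on the interval
$[1/d_c,1/x_c]$. For a test $(t,a)$, the number $1/t$ is not an endpoint of any interval, and the segment of
$a$ is strictly the lowest one there. After common affine changes of both coordinates we have linear functions
$\ell_c:[0,1]\to[1,2]$ and intervals $[u_c,v_c]\subset[0,1]$. Each test corresponds to a number
$\tau\in(0,1)$.

Let $\eta>0$ be small. Put $J_c=[c+\eta u_c,c+\eta v_c]$ for $1\le c\le n$, put $J_0=\{0\}$ and
$J_{n+1}=\{n+1\}$, and let $J$ be the union of these sets. We define three families of quadratic polynomials
in $\theta$:
\begin{align*}
T_i(\theta,t)&=\tfrac14(\theta-t-i)(t+i+1-\theta) && (|i|\le n+1),\\
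B_c(\theta)&=\tfrac14(\theta-\max J_c)(\min J_{c+1}-\theta) && (0\le c\le n),\\
L_c(\theta)&=\eta^{3/2}\ell_c\bigl((\theta-c)/\eta\bigr)-\tfrac14(\theta-c)^2 && (1\le c\le n).
\end{align*}
Let $F$ be the maximum of the $T_i$, and let $G$ be the maximum of all $B_c$ and $L_c$. Write $\|x\|$ for the
distance from $x$ to the nearest integer. For $\theta\in[0,n+1]$, $t\in[0,n]$ and small $\eta$,
\begin{equation}\label{FG}
F(\theta,t)\ge\|\theta-t\|/8,\qquad G(\theta)\ge\dist(\theta,J)/10,
\end{equation}
and $F=0$ if $\theta-t$ is an integer. Indeed, the bound on $G$ in the gaps of $J$ comes from the $B_c$. On
$J_c$ with $1\le c\le n$, the function $L_c$ is positive, all $B_{c'}$ are nonpositive and all other $L_{c'}$
are negative, so $G=L_c$ there.

Fix a test with number $\tau$ and winner $a$, and an integer $0\le k<n$. Put $t=k+\eta\tau$ and
$\theta_c=c+\eta\tau$. We claim that on $I=[1/4,n+3/4]$ the function $F+G$ attains its minimum only at
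$\theta_a$. Its value there is
$$
L_a(\theta_a)=\eta^{3/2}\ell_a(\tau)-\eta^2\tau^2/4\le2\eta^{3/2}.
$$
By (\ref{FG}), a minimizer has the form $\theta=\theta_c+\delta$ with $1\le c\le n$ and
$|\delta|\le16\eta^{3/2}$, and it is within $20\eta^{3/2}$ of $J$. Since $\tau$ is not an endpoint, for small
$\eta$ this forces $u_c<\tau<v_c$ and $\theta\in J_c$. The derivative of $L_c$ on $J_c$ is $O(\eta^{1/2})$,
and therefore $F+G\ge L_c(\theta_c)+|\delta|/9$. The claim follows, because $a$ is the only such index $c$
with the least value of $\ell_c(\tau)$. From now on $\eta$ is fixed.

Each of the functions $T_i+\theta^2/4+t^2/4$, $B_c+\theta^2/4$ and $L_c+\theta^2/4$ has the form
$x\theta+y$. For $T_i$ the coefficients are linear in time:
$$
x=\frac{2t+2i+1}{4},\qquad y=-\frac{(2i+1)t+i(i+1)}{4}.
$$
For a small $\eps>0$, represent each $T_i$ by the point $(\eps x,\frac12+\eps^2y)$, and each $B_c$ and $L_c$
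by the stationary point $-(\eps x,\frac12+\eps^2y)$. The extent of these points in the direction
$(\eps\theta,1)$ is
\begin{equation}\label{extent}
\frac{1+\eps^2(F+G+\theta^2/2+t^2/4)}{\sqrt{1+\eps^2\theta^2}}=1+\eps^2(F+G+t^2/4)+O(\eps^4),
\end{equation}
uniformly for $\theta\in I$ and $t\in[0,n]$.

To exclude the other directions, add the four stationary points
$$
\pm\bigl(1,\tfrac12-\eps(n+\tfrac12)\bigr),\qquad\pm\bigl(-1,\tfrac12+\tfrac\eps2\bigr).
$$
If $\theta\notin I$, then $\Delta=\dist(\theta,[\frac12,n+\frac12])\ge\frac14$. For small $\eps$ the extent of
the four points in the direction $(\eps\theta,1)$ is at least
$$
\frac{1+2\eps\Delta}{\sqrt{1+\eps^2\theta^2}}\ge\frac{1+2\eps\Delta}{1+\eps\Delta}\ge1+\eps/5 .
$$
Their horizontal extent is $2$. On the other hand, they are not extreme for $\theta\in[\frac34,n+\frac14]$.
By (\ref{extent}) and the claim, the parameter $\theta$ of any thinnest strip at time $t$ tends to $\theta_a$
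as $\eps\to0$. For small $\eps$ the point representing $L_a$ is therefore the only point on the lower boundary
line of the strip. So every switch yields a change of the width for each of the $n$ values of $k$, and we have
used $4n+8$ points.

Finally, add $(-\eps/4,0)$ to all velocities. The stationary points now have speed $\eps/4$, and the point of
$T_i$ has velocity $(\eps/4,-\eps^2(2i+1)/4)$. Changing its first component by $O(\eps^3)$ makes its speed
$\eps/4$ as well. This affects only the error term in (\ref{extent}).
\eop

\begin{theorem}\label{hull}
There are sets of $n$ points moving in $\R^3$ at unit speed such that facets of their convex hull disappear
$\gg n^2\alpha(n)$ times.
\end{theorem}
\pf
For each symbol $b$ let
$$
f_b(t)=\frac{x_b^2}{t^2}-\frac{2x_b}{t}+y_b+\frac{t}{d_b}.
$$
At a test $(t,a)$ the value $f_a(t)$ is strictly the smallest. Indeed, $f_a(t)\le4/3$. If $x_b>t$ then
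$f_b(t)\ge3$, and if $d_b<t$ then $f_b(t)\ge2$. If $b\ne a$ is alive, then (\ref{win}) gives
$$
f_b(t)-f_a(t)\ge y_b-y_a-\frac{2x_b-x_a}{t}-\frac{t}{d_a}>0 .
$$
Let $C$ exceed $f_b(t)$ for all symbols $b$ and all test times $t$. For a small $\delta>0$ put
$$
r_b(t)=\delta\,\bigl(x_b^2,\ -2x_b,\ y_b-C+t/d_b\bigr),\qquad\nu(t)=(1,t,t^2).
$$
Then $\langle r_b,\nu\rangle=\delta t^2(f_b-C)$. Choose angles $0<\phi_0<\dots<\phi_n<\pi/2$ and add the
points
$$
p_l(t)=(1+\cos\phi_l)\,(t,-1,0)+\sin\phi_l\,(0,t,-1).
$$
They lie in the plane orthogonal to $\nu(t)$, and together with the origin they are in convex position, in
this order. So for fixed $t$ and $0\le l<n$ there is a linear functional $\psi$ on $\R^3$ that equals $1$ at
$p_l$ and $p_{l+1}$ and is less than $1$ at all other $p_m$.

Let $t$ be a test time. The plane through $p_l$, $p_{l+1}$ and $r_b$ is the zero set of
$z\mapsto\langle z,\nu\rangle+\mu_b(1-\psi(z))$, where
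$$
\mu_b=-\frac{\langle r_b,\nu\rangle}{1-\psi(r_b)}=\delta t^2(C-f_b(t))+O(\delta^2)>0 .
$$
This affine function is positive at the other $p_m$, and at $r_{b'}$ it has the sign of $\mu_b-\mu_{b'}$.
Hence, for small $\delta$, the triple $p_lp_{l+1}r_b$ spans a facet if and only if $b$ is the winner. Every
switch thus destroys at least $n$ facets.

After adding $(-1,0,0)$ to all velocities, the points $p_l$ have unit speed and $r_b$ has velocity
$(-1,0,\delta/d_b)$. A change of the first component by $O(\delta^2)$ gives it unit speed too, and this
affects only the error term in $\mu_b$.
\eop

\section{Concluding remarks}

The last step of the proof of Theorem~\ref{polygon} was needed only to equalize the speeds. Before it, all
points move along parallel lines. So the order $n^2\alpha(n)$ is attained in that restricted setting too.

When two points $r_a$ and $r_b$ in that proof exchange their order along the top edge, all $n$ triangles
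change at the same moment. One may prefer to count moments instead of changes.

\begin{problem}
For a fixed polygon and linear motion, is the number of moments at which the Delaunay triangulation changes
$\ll n^2$?
\end{problem}

Theorems~\ref{width} and \ref{hull} exclude quadratic upper bounds but do not determine the order of growth.

\begin{problem}
Is $n^2\alpha(n)$ the correct order for the width in the plane, and for the convex hull in $\R^3$, under
linear motion?
\end{problem}

Neither of our two ways of multiplying an envelope by $n$ seems to apply to the planar convex hull. A small
cluster of points has only two neighbours on the hull at any moment, so it cannot be watched by $n$ observers
at once. Unlike the width, the hull also makes no comparisons between distant parts of the set, which is what
the replay in Theorem~\ref{width} relies on.

\begin{problem}
Does the convex hull of $n$ points moving in the plane along polynomial trajectories of fixed degree change
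$\ll n^2$ times, as it does for degree one?
\end{problem}

\end{document}
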